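\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\nd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\title{Generic singularities of Schubert varieties\\
for the linear group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the description of the irreducible components of
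the singular locus of a Schubert variety $X_w$ for $GL_n(\K)$, and of the
generic singularity along each of them. The field $\K$ is algebraically
closed, of any characteristic.

Let $X_v$ be such a component. Multiplying $v$ and $w$ by the same simple
transpositions, we reduce to the case where $vs_i\le w$ and $s_iv\le w$ for
all $i$. An extremal argument then shows that $v$ has at most two ascents,
and $w$ can be read off from its rank function.
\end{abstract}

\section*{Introduction}

The purpose of this note is to give a short and self-contained proof of the
main theorem of A.~Cortez's paper \cite{Cor}, which determines the components
of the singular locus of a Schubert variety for $GL_n(\K)$ and the transversal
singularities along them. The earlier proofs, and what we borrow from them,
are discussed at the end of this introduction.

Let $G=GL_n(\K)$ and let $B$ be the upper triangular Borel subgroup. A
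permutation $w\in\mathfrak S_n$ gives a point $e_w$ of $G/B$, a cell
$C_w=Be_w$ and a Schubert variety $X_w=\overline{C_w}$. For $v\le w$, the
variety $X_w$ is near $e_v$ the product of $C_v$ and a \emph{transversal}
$\NN_{v,w}$. The answer is expressed through the graph
$\Gamma_w=\{(p,w(p))\}$. For two points of the plane, write $P<Q$ if both
coordinates of $P$ are smaller than those of $Q$. A \emph{decreasing sequence}
is a set of pairwise incomparable points of the graph.

A \emph{configuration I} of $w$, with parameters $s,t\ge0$, consists of two
points of $\Gamma_w$ forming the north-west and south-east corners of a
rectangle, and of two decreasing sequences inside this rectangle, with $t$ and
$s$ points, each point of the first being smaller than each point of the
second. Every other point of $\Gamma_w$ in the rectangle must be smaller than
a point of the first sequence or greater than a point of the second.

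For a \emph{configuration II}, start from abscissae $a<b<c<d$ with
$w(c)<w(d)<w(a)<w(b)$. The vertical lines at $b,c$ and the horizontal lines at
$w(d),w(a)$ cut the rectangle $[a,d]\times[w(c),w(b)]$ into nine open zones.
We require that $\Gamma_w$ miss the north, south, east and west zones, and
meet the central zone in a decreasing sequence of $r\ge 0$ points. (This is
called incompressibility in \cite{Cor}.) The configuration consists of the
four given points, these $r$ points, the $t\ge0$ maximal points of $\Gamma_w$
in the south-west zone, and the $s\ge0$ minimal points of $\Gamma_w$ in the
north-east zone.

The $m$ points of a configuration are in the relative order $\bar w$ shown
below. The \emph{associated permutation} $v$ is obtained from $w$ by
rearranging the same $m$ values, in the same $m$ positions, in the order
$\bar v$. Here $x\searrow y$ stands for $x,x-1,\dots,y$, and is empty if
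$x<y$.
\[
\begin{array}{ll}
\text{I}:&\bar w=(m,\ \ t+1\searrow2,\ \ m-1\searrow t+2,\ \ 1),\\
m=s+t+2&\bar v=(t+1\searrow1,\ \ m\searrow t+2);\\[6pt]
\text{II}:&\bar w=(k,\ \ t+1\searrow2,\ \ m,\ \ k-1\searrow t+3,\ \ 1,\ \
 m-1\searrow k+1,\ \ t+2),\\
m=r+s+t+4&\bar v=(t+1\searrow1,\ \ k\searrow t+2,\ \ m\searrow k+1),
 \qquad k=r+t+3.
\end{array}
\]
These are the permutations called $\tau$ and $\sigma$ in \cite{Cor}. In the
diagrams, the points of $w$ are dots and those of $v$ are circles. No other
point of $\Gamma_w$ may lie in the shaded region.

\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw[thick] (0,0) rectangle (8,8);
\begin{scope}[shift={(0.5,0.5)}]
\draw[fill=gray!20] (1,6)--(4,6)--(4,5)--(5,5)--(5,4)--(6,4)--(6,1)--(3,1)
 --(3,2)--(2,2)--(2,3)--(1,3)--cycle;
\foreach \x/\y in {1/3,2/2,3/1,4/6,5/5,6/4}
 \draw[fill=white] (\x,\y) circle (0.22);
\foreach \x/\y in {1/6,2/3,3/2,4/5,5/4,6/1} \fill (\x,\y) circle (0.13);
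\end{scope}
\node at (4,-0.8) {I, with $s=t=2$};
\begin{scope}[shift={(11,0)}]
\draw[thick] (0,0) rectangle (8,8);
\draw[fill=gray!20] (1,5)--(3,5)--(3,7)--(6,7)--(6,6)--(7,6)--(7,3)--(5,3)
 --(5,1)--(2,1)--(2,2)--(1,2)--cycle;
\foreach \x/\y in {1/2,2/1,3/5,4/4,5/3,6/7,7/6}
 \draw[fill=white] (\x,\y) circle (0.22);
\foreach \x/\y in {1/5,2/2,3/7,4/4,5/1,6/6,7/3} \fill (\x,\y) circle (0.13);
\node at (4,-0.8) {II, with $r=s=t=1$};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{mainthm}
The irreducible components of $\Sing X_w$ are exactly the $X_v$ where $v$ is
associated with one of the following configurations of $w$.
\begin{enumerate}
\item A configuration I with $s,t\ge1$. Then $\NN_{v,w}$ is isomorphic to the
variety of $(s+1)\times(t+1)$ matrices of rank at most $1$.
\item A configuration II with $r=0$. Then $\NN_{v,w}$ is isomorphic to the
variety of $(s+t+2)\times2$ matrices of rank at most $1$.
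\item A configuration II with $s=t=0$. Then $\NN_{v,w}$ is a nondegenerate
quadratic cone of dimension $2r+3$.
\end{enumerate}
\end{mainthm}

We call these three kinds of configuration \emph{admissible}. A direct
computation of the transversal shows that they give components
(Section~\ref{sec:comp}). The difficulty is to show that there are no others.
Let $X_v$ be a component. If $vs_i\not\le w$ for some simple transposition
$s_i$, we may replace $(v,w)$ by $(vs_i,ws_i)$, and likewise on the left
(Section~\ref{sec:red}). When no such move remains, each ascent $i$ of $v$
gives a smooth point $e_{vs_i}$ of $X_w$. On the other hand, one well-chosen
ascent produces a reason for $e_v$ to be singular, of one of two simple kinds
(Section~\ref{sec:crit}), and at most two ascents can affect that reason. So
$v$ has one or two ascents, which leads to configurations I and II
respectively (Section~\ref{sec:term}).

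The singular Schubert varieties were characterised by V.~Lakshmibai and
B.~Sandhya \cite{LSa}, who conjectured a description of the singular locus.
V.~Gasharov \cite{Gas} proved one inclusion. The components were then found
independently by S.~Billey and G.~Warrington \cite{BW}, by Cortez \cite{Cor},
by C.~Kassel, A.~Lascoux and C.~Reutenauer \cite{KLR}, and by L.~Manivel
\cite{Man2}. The transversals were found by Cortez \cite{Cor} and Manivel
\cite{Man3}. The proofs in \cite{BW,KLR,Man2} follow the dimension of the
tangent space along the Bruhat order, and recover the configuration through a
long case analysis. The proof in \cite{Cor} starts from the covexillary case
\cite{Cov} and studies the exceptional loci of a family of quasi-resolutions.
We need neither analysis. Our only inputs are the textbook facts recalled
in~\S\ref{ss:gen}.

Several ingredients are not new, although we prove them here.
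Lemma~\ref{lem:tangent} is the theorem of Lakshmibai and C.~S.~Seshadri
\cite{LSe}. The use of the difference of the two rank functions is taken from
\cite{BW,Man2}. Our first singularity criterion is also a consequence of a
theorem of E.~Lapid \cite{Lap}. The proof of the second ends with a triple of
points of the kind called ``type B'' in \cite{Man2} and ``link incompatible''
in \cite{BW}. Section~\ref{sec:comp} is a variant of the computations of
\cite{Cor,Man3}, and views configurations as interval patterns, as A.~Woo and
A.~Yong do \cite{WY}. The move $(v,w)\mapsto(vs_i,ws_i)$ is familiar from the
Kazhdan--Lusztig recursion \cite{KL}; see \cite{Kn} for its effect on
transversals. What we add is the use of this move to normalise a component,
and the argument of Section~\ref{sec:term}, which classifies the normalised
pairs.

\section{Notation and preliminaries}

\subsection{Generic singularities}\label{ss:gen}

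We write $s_i=(i,i+1)$, and call $i$ an \emph{ascent} of $v$ if $v(i)<v(i+1)$.
For $0\le p,q\le n$, put $r_w(p,q)=\#\{i\le p\mid w(i)\le q\}$. We use three
standard facts (see \cite{Bri,Man}, and \cite[Lemma A.4]{KL} for the last).

\begin{itemize}
\item $X_w$ is the set of flags $V^\bullet$ with
$\dim(V^p\cap\K^q)\ge r_w(p,q)$ for all $p,q$. Its dimension is the number
$\ell(w)$ of inversions. We have $v\le w\iff X_v\subseteq X_w\iff r_v\ge r_w$.
\item The map $\pi_i$ which forgets $V^i$ is a locally trivial
$\mathbb P^1$-bundle, and $\pi_i^{-1}\pi_i(X_w)=X_{\max(w,ws_i)}$.
\item Let $U^-$ be the group of lower unitriangular matrices. For $v\le w$,
put $\NN_{v,w}=(vU^-v^{-1}\cap U^-)e_v\cap X_w$. Then $C_v$ has an open
neighbourhood in $X_w$ isomorphic to $C_v\times\NN_{v,w}$, in which it
corresponds to $C_v\times\{e_v\}$. In particular $\NN_{v,w}$ is irreducible of
dimension $\ell(w)-\ell(v)$.
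\end{itemize}

The singular locus of $X_w$ is closed and $B$-stable. We say that $(v,w)$ is
\emph{critical} if $X_v$ is one of its components, that is, if $v$ is maximal
among the permutations such that $e_v\in\Sing X_w$. This holds whenever $e_v$
is the unique singular point of $\NN_{v,w}$. If $ws_i<w$, then $X_w$ is a
union of fibres of $\pi_i$, and hence so is $\Sing X_w$. Therefore
\begin{equation}\label{eq:asc}
\text{if $(v,w)$ is critical, every ascent of $v$ is an ascent of $w$.}
\end{equation}

\subsection{Quadrants and rectangles}

For $0\le p,q\le n$, the \emph{node} $\nd pq$ is the point
$(p+\frac12,q+\frac12)$. We say that it lies in column $p$ and row $q$. A node
$z$ divides the plane into four quadrants $NW(z)$, $NE(z)$, $SW(z)$, $SE(z)$,
and $r_w(p,q)$ counts the points of $\Gamma_w$ in $SW\nd pq$.

Fix $v\le w$. We regard
\[d=d_{v,w}=r_v-r_w\ge0\]
as a function on the nodes, and call a node where it vanishes a \emph{zero}.
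The nodes with $p$ or $q$ in $\{0,n\}$ are zeros. If
$\Pi=\left]p,p'\right]\times\left]q,q'\right]$, then
\begin{equation}\label{eq:box}
d(p,q)+d(p',q')-d(p,q')-d(p',q)=\#(\Gamma_v\cap\Pi)-\#(\Gamma_w\cap\Pi).
\end{equation}
Taking $p'=q'=n$, we see that $\Gamma_v$ has $d(z)$ more points than
$\Gamma_w$ in $NE(z)$, as it does in $SW(z)$.

For $P<Q$, let $R(P,Q)$ be the rectangle of nodes $z$ with $P<z<Q$.
Exchanging the ordinates of two points $P<Q$ of $\Gamma_v$ gives a permutation
$v'>v$ with
\[r_{v'}=r_v-\chi_{R(P,Q)},\]
where $\chi$ denotes a characteristic function. We call $(P,Q)$ an \emph{edge}
if $v'\le w$, that is, if $d>0$ on $R(P,Q)$. The next lemma is classical
(cf.\ the proof of \cite[Theorem 2.1.5]{BB}).

\begin{lem}\label{lem:edge}
Let $M=(p,q)\in\Gamma_v$. If $d(p,q)>0$, there is an edge $(M,Q)$. If
$d(p-1,q-1)>0$, there is an edge $(P,M)$.
\end{lem}

\begin{proof}
A half-turn of the picture exchanges the two statements, so we prove the
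first. Let $h>q$ be least with $d(p,h)=0$. By \eqref{eq:box}, $\Gamma_v$ meets
$\left]p,n\right]\times\left]q,h\right]$. Let $Q$ be its leftmost point there.
If $\nd xy\in R(M,Q)$, then $q\le y<h$ and $\Gamma_v$ misses
$\left]p,x\right]\times\left]y,h\right]$. So \eqref{eq:box} gives
$d(x,y)\ge d(p,y)+d(x,h)>0$.
\end{proof}

\subsection{Equations of the transversal}

The points of $(vU^-v^{-1}\cap U^-)e_v$ are the flags spanned by the columns
of the matrices $x\in vU^-\cap U^-v$. Label both column $p$ and row $v(p)$ of
$x$ by the point $(p,v(p))$. Then $x_{PP}=1$, the entries $x_{QP}$ with $P<Q$
are free coordinates, and all other entries vanish. The origin is $e_v$.

Let $z=\nd pq$. The submatrix of $x$ on the first $p$ columns and the last
$n-q$ rows has rank $p-\dim(V^p\cap\K^q)$. It contains a unitriangular block
of size $p-r_v(p,q)$, indexed by $\Gamma_v\cap NW(z)$. Let $F_z$ be the Schur
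complement of this block. Its rank is $r_v(p,q)-\dim(V^p\cap\K^q)$, so that
\begin{equation}\label{eq:N}
\NN_{v,w}=\{x\mid \rk F_z\le d(z)\text{ for every node }z\}.
\end{equation}
The rows of $F_z$ are indexed by the points $Q>z$ of $\Gamma_v$, and its
columns by the points $P<z$. Inverting the block by a geometric series gives
\begin{equation}\label{eq:F}
F_z(Q,P)=x_{QP}+\sum_{k\ge1}(-1)^k
\sum_{\substack{P<M_1<\dots<M_k<Q\\ M_1,\dots,M_k\in\Gamma_v\cap NW(z)}}
x_{QM_k}\cdots x_{M_2M_1}x_{M_1P}.
\end{equation}

\begin{lem}\label{lem:tangent}
The tangent space of $\NN_{v,w}$ at the origin is spanned by the
$x_{QP}$-axes, where $(P,Q)$ runs over the edges. Hence there are at least
$\ell(w)-\ell(v)$ edges, with equality if and only if $X_w$ is smooth at
$e_v$.
\end{lem}

\begin{proof}
On the $x_{QP}$-axis, $F_z$ has rank at most $1$, and vanishes unless
$z\in R(P,Q)$. So the axis of an edge lies in $\NN_{v,w}$. If $(P,Q)$ is not
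an edge, choose a zero $z\in R(P,Q)$. Then $F_z(Q,P)$ vanishes on $\NN_{v,w}$
and has linear part $x_{QP}$.
\end{proof}

The \emph{transposition} $(v,w)\mapsto(v^{-1},w^{-1})$ and the
\emph{half-turn} $(v,w)\mapsto(w_0vw_0,w_0ww_0)$, where $w_0=(n,\dots,1)$, act
on the graphs and on $d$ by the symmetries of the square that their names
suggest. They preserve the Bruhat order, lengths and edges. By the lemma, they
preserve critical pairs.

\section{Two singularity criteria}\label{sec:crit}

\begin{defn}
A \emph{witness} for a pair $v\le w$ is a set $H$ of nodes on which $d>0$, and
which has one of the following two forms.
\begin{itemize}
\item[(a)] $H=R(P,Q)$, for two points $P<Q$ of the graph of $w$.
\item[(b)] There are zeros $\nd ih$ and $\nd jl$ with $i<j$ and $l<h$. They
are the north-west and south-east corners of a rectangle of nodes. The set $H$
is the union of the two sides through one of these corners, with that corner
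removed. We then call $H$ a \emph{hook} at that corner.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:witness}
If $(v,w)$ has a witness, then $X_w$ is singular at $e_v$.
\end{prop}

\begin{proof}
(a) Exchanging the ordinates of $P$ and $Q$ gives $w'>w$ with
$d_{v,w'}=d_{v,w}+\chi_H$. The pairs $(v,w)$ and $(v,w')$ have the same zeros,
and hence the same edges. By Lemma~\ref{lem:tangent}, the number of edges is
at least $\ell(w')-\ell(v)>\ell(w)-\ell(v)$.

(b) Since $\Sing X_w$ is closed and $B$-stable, we may assume $v$ maximal
among the permutations below $w$ which have a hook. Keep the corner of the
hook, and replace the opposite corner by the nearest other zero in the
rectangle; this zero does not lie on the hook. We may thus assume that
$z=\nd ih$ and $z'=\nd jl$ are the only zeros in the rectangle. There is now a
hook at each of them. By maximality of $v$, the rectangle of every edge meets
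both hooks.

By \eqref{eq:box}, $\Gamma_v$ has a point $M$ in
$\left]i,j\right]\times\left]l,h\right]$. The nodes just south-west and just
north-east of $M$ lie in the rectangle and differ from $z$ and $z'$. So
Lemma~\ref{lem:edge} gives edges $(P,M)$ and $(M,Q)$. Now $R(M,Q)$ misses the
left and bottom sides, so it meets the top and right sides. Hence $Q>\nd jh$,
and similarly $P<\nd il$.

It follows that $F_z(Q,P)$ and $F_{z'}(Q,P)$ are both defined, and both vanish
on $\NN_{v,w}$. By \eqref{eq:F}, their difference has lowest-degree part
\[\sum_{M'}x_{QM'}x_{M'P},\]
summed over the points $M'$ of $\Gamma_v$ in $NW(z')\setminus NW(z)$ with
$P<M'<Q$. The point $M$ is one of these. So this form takes the value $1$ on
the tangent vector whose only nonzero coordinates are $x_{QM}=x_{MP}=1$. The
tangent cone at the origin is therefore smaller than the tangent space, and
the origin is singular.
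\end{proof}

\begin{coro}\label{cor:meet}
Let $(v,w)$ be critical, $H$ a witness and $(P,Q)$ an edge. Then
$H\cap R(P,Q)$ contains a node where $d=1$.
\end{coro}

\begin{proof}
Let $v<v'\le w$ be given by the edge. The zeros of $(v,w)$ are zeros of
$(v',w)$. If there were no such node, $H$ would be a witness for $(v',w)$, and
$e_{v'}$ would be singular.
\end{proof}

\section{Components given by configurations}\label{sec:comp}

\subsection{Configurations I and II}\label{ss:conf}

Let $\KK\subseteq\Gamma_w$ be any set of points in one of the relative orders
$\bar w$ of the introduction, and let $v$ be obtained by rearranging them in
the order $\bar v$. The rearranged points form decreasing sequences, which we
call \emph{layers}. In type I there are two layers $L_1<L_2$, of sizes $t+1$
and $s+1$. In type II there are three layers $L_1<L_2<L_3$, of sizes $t+1$,
$r+2$ and $s+1$.

Let $\DD$ be the set of points of the plane which are greater than some point
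of the first layer and smaller than some point of the last. In type II, remove
from it the closed quadrant north-west of the leftmost point of $L_2$ and the
closed quadrant south-east of the rightmost one. This is the shaded polygon of
the introduction. Its vertices belong alternately to
$\Gamma_v\setminus\Gamma_w$ and to $\Gamma_w\setminus\Gamma_v$. The
alternating sum \eqref{eq:box} of $\chi_\DD$ over the four nodes around an
integer point is $1$ at vertices of the first kind, $-1$ at those of the
second, and $0$ elsewhere. The same holds for $d=r_v-r_w$, and both functions
vanish on the border. Hence
\begin{equation}\label{eq:chi}
d=\chi_\DD,\qquad\text{and in particular }v\le w.
\end{equation}

The conditions defining a configuration say exactly that no point of
$\Gamma_w\setminus\KK$ lies in $\DD$. Such a point shares no coordinate with a
vertex of $\DD$, so $\chi_\DD$ takes the same value at the point and at the
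four nodes around it. Thus
\begin{equation}\label{eq:empty}
\KK\text{ is a configuration}\iff d(p,w(p))=0
\text{ whenever }(p,w(p))\notin\KK.
\end{equation}

\subsection{The transversals}

\begin{prop}\label{prop:slice}
Let $v$ be associated with a configuration of $w$. Let $\alpha$ be the block
of $x$ with rows $L_2$ and columns $L_1$. In type II, let $\beta$ be the block
with rows $L_3$ and columns $L_2$. Then $\NN_{v,w}$ is defined by the
vanishing of all the other coordinates, together with
\[
\rk\alpha\le1\quad\text{in type I};\qquad\quad
\rk\alpha\le1,\quad\rk\beta\le1,\quad\beta\alpha=0\quad\text{in type II}.
\]
\end{prop}

\begin{proof}
Let $P<Q$ be points of $\Gamma_v$ which are not in consecutive layers. We
choose a zero $z\in R(P,Q)$. If $P$ or $Q$ is in no layer, take a node next to
that point. Otherwise $P\in L_1$ and $Q\in L_3$, and we take the node just
north-west of the leftmost point of $L_2$. In both cases, every chain in
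\eqref{eq:F} has a step which does not join consecutive layers. By induction
on the difference of the abscissae, the equation $F_z(Q,P)=0$ shows that
$x_{QP}=0$ on $\NN_{v,w}$.

Suppose from now on that only $\alpha$ and $\beta$ are nonzero. Let $P,M,Q$
denote points of $L_1,L_2,L_3$. The entries of $F_z$ which can be nonzero are
\[
\alpha_{MP}\ \ (P<z<M),\qquad \beta_{QM}\ \ (M<z<Q),\qquad
-\!\!\sum_{M\in NW(z)}\!\!\beta_{QM}\alpha_{MP}\ \ (P<z<Q).
\]
In type I only the first kind occurs. Up to zero rows and columns, $F_z$ is
then a submatrix of $\alpha$, which is empty if $z\notin\DD$ and is all of
$\alpha$ if $L_1<z<L_2$. The result follows from \eqref{eq:N} and
\eqref{eq:chi}.

In type II, take $z$ between $L_1$ and $L_2$, then between $L_2$ and $L_3$,
then just south-east of the rightmost point of $L_2$. We obtain $\alpha$,
$\beta$ and $-\beta\alpha$, and the third node is a zero. So the three
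conditions are necessary.

Conversely, assume that they hold, and let $z$ be any node. The decreasing
sequence $L_2$ misses $SW(z)$ or $NE(z)$. In the first case the rows of $F_z$
are combinations of rows of a submatrix of $\alpha$. In the second its columns
are combinations of columns of a submatrix of $\beta$. So $\rk F_z\le1$. Now
let $z\notin\DD$. If $z$ is not between a point of $L_1$ and a point of $L_3$,
none of the above entries occurs. Otherwise $L_2$ lies in $SE(z)$ or in
$NW(z)$. Then only the third kind occurs, and the sum is empty or is an entry
of $\beta\alpha$. So $F_z=0$.
\end{proof}

\begin{coro}\label{cor:comp}
If $v$ is associated with an admissible configuration of $w$, then $\NN_{v,w}$
is as stated in the main theorem, and $(v,w)$ is critical. If $v$ is
associated with a configuration I with $st=0$, then $X_w$ is smooth at $e_v$.
\end{coro}

\begin{proof}
In type I, $\alpha$ has size $(s+1)\times(t+1)$, and the rank condition is
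void if $st=0$. In type II with $s=t=0$, the only condition is
$\sum_{k=1}^{r+2}\beta_k\alpha_k=0$. This is a nondegenerate quadric in
$\K^{2r+4}$, in any characteristic. In type II with $r=0$, append to $\beta$ a
row $(b,-a)$ for each column $\binom ab$ of $\alpha$. Up to sign, the
$2\times2$ minors of the resulting $(s+t+2)\times2$ matrix are the minors of
$\alpha$, the minors of $\beta$ and the entries of $\beta\alpha$.

In each admissible case we obtain the cone over a smooth projective variety
which is not a linear space. Its vertex is its unique singular point.
\end{proof}

\section{Reduction to terminal pairs}\label{sec:red}

\begin{prop}\label{prop:move}
Let $(v,w)$ be critical, and suppose that $vs_i\not\le w$.
\begin{itemize}
\item[\rm(a)] We have $ws_i>w$, and $(vs_i,ws_i)$ is critical.
\item[\rm(b)] If $vs_i$ is associated with a configuration of $ws_i$, then $v$
is associated with a configuration of $w$, of the same type and with the same
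parameters.
\end{itemize}
\end{prop}

\begin{proof}
The hypothesis means that there is a zero $\nd iq$ with $v(i)\le q<v(i+1)$. At
$i-1,i,i+1$, the function $r_v(\cdot,q)$ takes values $k-1,k,k$. The function
$r_w(\cdot,q)$ is no larger, agrees with it at $i$, and increases by steps of
$0$ or $1$. So it takes the same three values. Hence
\begin{equation}\label{eq:sep}
v(i),\,w(i)\le q<v(i+1),\,w(i+1),\qquad d(i-1,q)=0,
\end{equation}
and in particular $ws_i>w$.

(a) Let $\Omega$ be the open subset of $\pi_i(X_w)$ where $V^{i-1}\cap\K^q$
and $V^{i+1}\cap\K^q$ have their least possible dimensions, $k-1$ and $k$. It
contains $\pi_i(e_v)$. A flag of $X_w$ above $\Omega$ satisfies
$\dim(V^i\cap\K^q)\ge k$, which forces
\[V^i=V^{i-1}+(V^{i+1}\cap\K^q).\]
The dimensions being constant, this formula defines a morphism on $\Omega$. So
$\pi_i$ maps $X_w\cap\pi_i^{-1}(\Omega)$ isomorphically onto $\Omega$, and
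$\pi_i(X_v)$ is a component of $\Sing\pi_i(X_w)$. Taking inverse images under
the bundle $\pi_i$, we find that $X_{vs_i}$ is a component of
$\Sing X_{ws_i}$.

(b) Put $v'=vs_i$, $w'=ws_i$ and $d'=d_{v',w'}$. Let $S$ be the set of
abscissae of the given configuration. Suppose that $S$ contains both $i$ and
$i+1$. Since $v'(i)>v'(i+1)$, they are the abscissae of consecutive points of
one layer. In the first layer this gives $w'(i+1)=v'(i)$, and in the last it
gives $w'(i)=v'(i+1)$. Both contradict \eqref{eq:sep}. In the middle layer it
gives $\nd iq\in\DD$, whereas $d'(i,q)=d(i-1,q)=0$ by \eqref{eq:sep}.

So $s_i$ is increasing on $S$. Hence $v$ and $w$ are in the relative orders
$\bar v$ and $\bar w$ on $s_i(S)$, and they agree elsewhere. Let
$p\notin s_i(S)$ and $y=v(p)=w(p)$. The differences
$r_v(p,y)-r_{v'}(s_i(p),y)$ and $r_w(p,y)-r_{w'}(s_i(p),y)$ are both $1$ if
$p=i+1$, and both $0$ otherwise. So $d(p,y)=d'(s_i(p),y)=0$, and
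\eqref{eq:empty} applies.
\end{proof}

\begin{defn}
A critical pair $(v,w)$ is \emph{terminal} if $vs_i\le w$ and $s_iv\le w$ for
all $i$. Equivalently, any two points $P<Q$ of $\Gamma_v$ with consecutive
abscissae, or with consecutive ordinates, form an edge.
\end{defn}

\begin{ex}
The pair $(13245,\,34125)$ is critical. Proposition~\ref{prop:move} applies
with $i=4,3,2,1$ in turn, and leads to the terminal pair $(51324,\,53412)$.
\end{ex}

\begin{prop}\label{prop:term}
If $(v,w)$ is terminal, then $v$ is associated with an admissible
configuration of $w$.
\end{prop}

This proposition is proved in the next section. We first deduce the theorem
from it.

\begin{proof}[Proof of the main theorem]
By Corollary~\ref{cor:comp}, it remains to show that every critical pair
$(v,w)$ in $\mathfrak S_n$ comes from an admissible configuration. We use
descending induction on $\ell(w)$. If the pair is terminal, we apply
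Proposition~\ref{prop:term}. If not, we may assume that $vs_i\not\le w$ for
some $i$, since the definitions of the configurations and of their associated
permutations are invariant under transposition. By
Proposition~\ref{prop:move}(a), the induction hypothesis applies to
$(vs_i,ws_i)$. Proposition~\ref{prop:move}(b) completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:term}}\label{sec:term}

Let $(v,w)$ be terminal. Its images under transposition and half-turn are also
terminal. An ascent $k$ of $v$ gives an edge whose rectangle lies in column
$k$. So Corollary~\ref{cor:meet} shows that
\begin{equation}\label{eq:col}
\text{every witness meets column $k$, for every ascent $k$ of $v$.}
\end{equation}

\subsection{The ascents of $v$}

\begin{lem}\label{lem:two}
After a half-turn if necessary, one of the following holds.
\begin{itemize}
\item[\rm(I)] $v$ has exactly one ascent $i$, and some witness lies in
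column $i$.
\item[\rm(II)] $v$ has exactly two ascents $i<j$. There are zeros $\nd ih$ and
$\nd jl$, with $l<v(j)\le v(i+1)\le h$, which define a hook at $\nd ih$.
\end{itemize}
\end{lem}

\begin{proof}
Since $v<w$, the permutation $v$ has an ascent. For each ascent $k$, we have
$d(k,q)>0$ for $v(k)\le q<v(k+1)$. Let $\nd k{l_k}$ and $\nd k{h_k}$ be the
nearest zeros below and above this segment. Thus
\[l_k<v(k)<v(k+1)\le h_k,\qquad d(k,q)>0\ \text{ for }\ l_k<q<h_k.\]
\emph{Choose an ascent $i$ for which $h_i-l_i$ is largest.} By \eqref{eq:asc},
we have $w(i)<w(i+1)$.

If $l_i<w(i)$ and $w(i+1)\le h_i$, the points of $\Gamma_w$ with abscissae $i$
and $i+1$ span a witness lying in column $i$. By \eqref{eq:col}, we are in
case (I).

Otherwise $w(i)\le l_i$ or $w(i+1)>h_i$. A half-turn exchanges these two
possibilities, so we assume that $w(i+1)>h$, where $h=h_i$. Then $\Gamma_w$
has a point north-east of the zero $\nd ih$, and hence so has $\Gamma_v$. Let
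$j+1$ be the least abscissa of such a point of $\Gamma_v$. Then $j>i$, and
$v(p)\le h$ for $i<p\le j$. Consequently
\[d(p,h)=\#\{k\mid i<k\le p,\ w(k)>h\}>0\qquad\text{for }i<p\le j.\]
Moreover $j$ is an ascent, and $l_j<v(j)\le h<v(j+1)\le h_j$. As $h_j>h_i$,
the choice of $i$ forces $l_j>l_i$. With $l=l_j$, we therefore have
\[d(i,q)>0\qquad\text{for }l\le q<h.\]
So the zeros $\nd ih$ and $\nd jl$ define a hook at $\nd ih$.

By \eqref{eq:col}, every ascent $k$ lies in $[i,j]$. If $i<k<j$, then
$v(k+1)\le h$, so the rectangle of the corresponding edge lies below row $h$
and misses the hook. This contradicts Corollary~\ref{cor:meet}. So we are in
case (II).
\end{proof}

\subsection{The permutation $v$}

In case (I), put $j=i$. Consider the points of $\Gamma_v$ which are neither
minimal nor maximal. In case (I) there are none, since $\Gamma_v$ is a union
of two decreasing sequences. In case (II) they are exactly the points with
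abscissa in $\left]i,j\right]$. Indeed, a chain of three points has one point
in each of the three decreasing runs of $v$. Conversely, the middle run lies
between $\nd il$ and $\nd jh$. Since $d>0$ at these two nodes, $\Gamma_v$ has
a point south-west of the first and a point north-east of the second.

This description is invariant under a half-turn, and it applies equally to
$(v^{-1},w^{-1})$. So $v^{-1}$ has as many ascents as $v$. Call them
$i'\le j'$, with $i'=j'$ in case (I). Then $v$ maps $\left]i,j\right]$ onto
$\left]i',j'\right]$.

The points of $\Gamma_v$ with abscissa at most $i$ form a decreasing sequence,
and so do those with ordinate greater than $j'$. The points common to the two
sequences come first in both. So they are both the leftmost and the highest
points of $\Gamma_v$, and they form an initial segment $(1,n),(2,n-1),\dots$
of the antidiagonal. Likewise, the points with abscissa greater than $j$ and
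ordinate at most $i'$ form a final segment of the antidiagonal.

These two segments lie in the graph of every $u\ge v$, because $r_u\le r_v$,
and their points are comparable to no other point of that graph. Deleting them
and renumbering identifies $[v,w]$ with an interval in a smaller symmetric
group. This preserves length differences, edges and the nonzero values of $d$.
So the new pair is terminal and satisfies (I) or (II). By \eqref{eq:empty}, a
configuration for the new pair is one for the old pair. We may therefore
assume that both segments are empty, which means that
\[v=(i\searrow1,\ \ j\searrow i+1,\ \ n\searrow j+1),\qquad 1\le i\le j<n.\]

\subsection{The permutation $w$}

\begin{lem}\label{lem:corners}
In case {\rm(I)}, $w(1)=n$ and $w(n)=1$. In case {\rm(II)},
\[w(1)=j,\qquad w(i+1)=n,\qquad w(j)=1,\qquad w(n)=i+1,\]
and in particular $j\ge i+2$. In both cases, $w$ preserves each of the
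(possibly empty) intervals $[2,i]$, $[i+2,j-1]$ and $[j+1,n-1]$.
\end{lem}

\begin{proof}
The ascents of $v$ and $v^{-1}$ give edges, whose rectangles are the following
vertical and horizontal segments of nodes:
\[
\begin{array}{ll}
\text{(I)}&\{\nd ip\}\text{ and }\{\nd pi\}\text{ for }1\le p<n;\\[2pt]
\text{(II)}&\{\nd ip\}\text{ and }\{\nd pi\}\text{ for }1\le p<j,\qquad
\{\nd jp\}\text{ and }\{\nd pj\}\text{ for }i<p<n.
\end{array}
\]
We apply Corollary~\ref{cor:meet} to the witness of Lemma~\ref{lem:two}. In
both cases, the segment in row $i$ can meet it only at $\nd ii$. In case (II),
the segment in row $j$ misses column $i$, so it meets the top side of the
hook, and $h=j$. The segment in column $j$ then meets the hook only at
$\nd jj$. Hence
\[d(i,i)=d(j,j)=1.\]

Let $k\in\{i,j\}$. As $v$ preserves $[1,k]$, we get $r_w(k,k)=k-1$. So
$\Gamma_w$ has exactly one point $A_k$ north-west of $\nd kk$, and exactly one
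point $A'_k$ south-east of it. In row $k$ and column $k$ we have
$r_v(p,q)=\min(p,q)$. It follows that, in this row and this column, $d$ is
positive exactly at the nodes inside the rectangle with corners $A_k$ and
$A'_k$. Since $d>0$ on the segments above, case (I) gives $A_i=(1,n)$ and
$A'_i=(n,1)$. Case (II) gives
\[
A_i=(1,a),\quad A'_i=(a',1),\quad A_j=(b,n),\quad A'_j=(n,b'),\qquad
a,a'\ge j,\quad b,b'\le i+1.
\]
The zero $\nd ih=\nd ij$ forces $a=j$. Next, $1\le l\le i$, because $d(i,l)>0$
and $l<v(j)$. So the zero $\nd jl$ gives $r_w(j,l)=r_v(j,l)=l$, which forces
$a'=j$. If $b\le i$, then $A_j$ would be north-west of $\nd ii$, and hence
equal to $A_i$. This is impossible as $j<n$. So $b=i+1$, and likewise
$b'=i+1$.

Every other point of $\Gamma_w$ is comparable to both $\nd ii$ and $\nd jj$,
which gives the last assertion.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:term}]
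\emph{The outer intervals.} For $p\le i$ we have
$r_w(p,v(p)-1)\le r_v(p,v(p)-1)=0$, so $w(p)\ge v(p)$. Let
$1=p_0<\dots<p_t=i$ be the positions in $[1,i]$ where $v$ and $w$ differ. For
$k\ge1$ we have $v(p_k)<w(p_k)\le i$, so $w(p_k)$ is one of
$v(p_0),\dots,v(p_{k-1})$. By induction,
\[w(p_k)=v(p_{k-1})\qquad(1\le k\le t).\]
Symmetrically, if $n=p'_0>\dots>p'_s=j+1$ are the positions in $[j+1,n]$ where
$v$ and $w$ differ, then $w(p'_k)=v(p'_{k-1})$ for $1\le k\le s$.

\emph{The middle interval, in case {\rm(II)}.} We have $d(p,q)>0$ whenever
$i<p<j$ and $i<q<j$. Indeed, a zero there would define with $\nd ij$ a smaller
hook, which misses column $j$, contrary to \eqref{eq:col}. Two comparable
points of $\Gamma_w$ with abscissae in $[i+2,j-1]$ would therefore span a
witness missing column $j$. So $w$ is decreasing on this interval, which has
$r=j-i-2$ elements.

\emph{The configuration.} Let $\KK$ consist of the points of $\Gamma_w$ whose
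abscissa is a $p_k$, a $p'_k$ or an element of $\left]i,j\right]$. We have
shown that, in these positions, $w$ and $v$ are in the relative orders
$\bar w$ and $\bar v$, of type I in case (I) and of type II in case (II). They
agree in the other positions. A point of $\Gamma_w\setminus\KK$ is a minimal
or a maximal point of $\Gamma_v$, so it is not in $\DD$. By \S\ref{ss:conf},
$\KK$ is a configuration, and $v$ is associated with it.

\emph{Admissibility.} In case (I), Corollary~\ref{cor:comp} gives $st\ne0$. In
case (II), suppose that $rt\ne0$. Then $(p_1,i)<(i+2,j-1)$ are points of
$\Gamma_w$, and the nodes between them lie in $\DD$. These nodes form a
witness which misses column $j$, contrary to \eqref{eq:col}. Symmetrically,
$rs\ne0$ would give a witness which misses column $i$. Hence $r=0$ or $s=t=0$.
\end{proof}

\begin{thebibliography}{00}
\bibitem{BW} S.~Billey, G.~Warrington, {\it Maximal singular loci of Schubert
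varieties in $SL(n)/B$}, Trans. Amer. Math. Soc. {\bf 355} (2003), 3915--3945.

\bibitem{BB} A.~Bj\"orner, F.~Brenti, {\it Combinatorics of Coxeter groups},
Graduate Texts in Mathematics {\bf 231}, Springer, 2005.

\bibitem{Bri} M.~Brion, {\it Lectures on the geometry of flag varieties}, in
Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005,
33--85.

\bibitem{Cov} A.~Cortez, {\it Singularit\'es g\'en\'eriques des vari\'et\'es de
Schubert covexillaires}, Ann. Inst. Fourier {\bf 51} (2001), 375--393.

\bibitem{Cor} A.~Cortez, {\it Singularit\'es g\'en\'eriques et
quasi-r\'esolutions des vari\'et\'es de Schubert pour le groupe lin\'eaire},
Adv. Math. {\bf 178} (2003), 396--445.

\bibitem{Gas} V.~Gasharov, {\it Sufficiency of Lakshmibai--Sandhya singularity
conditions for Schubert varieties}, Compositio Math. {\bf 126} (2001), 47--56.

\bibitem{KLR} C.~Kassel, A.~Lascoux, C.~Reutenauer, {\it The singular locus of
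a Schubert variety}, J. Algebra {\bf 269} (2003), 74--108.

\bibitem{KL} D.~Kazhdan, G.~Lusztig, {\it Representations of Coxeter groups and
Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem{Kn} A.~Knutson, {\it Schubert patches degenerate to subword
complexes}, Transform. Groups {\bf 13} (2008), 715--726.

\bibitem{LSa} V.~Lakshmibai, B.~Sandhya, {\it Criterion for smoothness of
Schubert varieties in $SL(n)/B$}, Proc. Indian Acad. Sci. (Math. Sci.)
{\bf 100} (1990), 45--52.

\bibitem{LSe} V.~Lakshmibai, C.~S.~Seshadri, {\it Singular locus of a Schubert
variety}, Bull. Amer. Math. Soc. {\bf 11} (1984), 363--366.

\bibitem{Lap} E.~Lapid, {\it A tightness property of relatively smooth
permutations}, arXiv:1710.06115.

\bibitem{Man} L.~Manivel, {\it Fonctions sym\'etriques, polyn\^omes de Schubert
et lieux de d\'eg\'en\'erescence}, Cours sp\'ecialis\'es {\bf 3}, Soci\'et\'e
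Math\'ematique de France, 1998.

\bibitem{Man2} L.~Manivel, {\it Le lieu singulier des vari\'et\'es de
Schubert}, Int. Math. Res. Notices (2001), no.~16, 849--871.

\bibitem{Man3} L.~Manivel, {\it Generic singularities of Schubert varieties},
arXiv:math/0105239.

\bibitem{WY} A.~Woo, A.~Yong, {\it Governing singularities of Schubert
varieties}, J. Algebra {\bf 320} (2008), 495--520.
\end{thebibliography}
\end{document}
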